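\documentclass{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\def\|{\,|\,}
\renewcommand\ge{\geqslant}\renewcommand\le{\leqslant}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\eqdef{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of the book inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The book inequalities form an infinite family of information inequalities on
four random variables. L.~Csirmaz proved that the $n$-page book inequalities
hold in every polymatroid which has an $n$-page book extension. We give a
short proof of this theorem in its full generality. Conditioning on elements
of other pages increases the Ingleton expression of a page by at most an
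explicit amount, a fact which follows from the monotonicity of a single set
function. Each book inequality is the telescoping sum of this estimate over a
tree. The same sum proves a family of six-variable inequalities which was
recently proposed as an open problem.

\noindent{\bf Classification numbers:} 05B35, 94A17
\end{abstract}

\section{Introduction}\label{sec:intro}

The joint entropies of finitely many discrete random variables form a
polymatroid. From four variables on, they also obey linear inequalities which
fail in some polymatroids. Zhang and Yeung \cite{zhang-yeung} obtained the
earliest example by adding conditionally independent copies of some of the
variables, and Mat\'u\v s \cite{matus-adhesive} recast their construction as an
extension property of polymatroids. Infinite families on four variables were
found by Mat\'u\v s \cite{matus-infinite} and by Dougherty {\em et al}
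\cite{dougherty-etal}. The {\em book inequalities} of Csirmaz \cite{book}
include a family from each of these two papers. By \cite[Theorem 10]{book},
they are necessary for the existence of a {\em book extension} with a given
number of pages; the part concerning the inequalities (\ref{eq:book2}) below is
credited there to R.~Dougherty. Five-variable families of a similar kind are
proved in \cite{five}.

The proof in \cite{book} first makes the extension symmetric by averaging over
the permutations of the pages. Three auxiliary claims then estimate ranks in
the symmetric extension. Two recurrences are obtained by adding up two separate
lists of seven relations each, and finally the recurrences are combined with
suitable weights. We keep the recurrences and replace their derivation. Both
are cases of one statement about conditioning, Lemma \ref{lemma:main}, and this
statement can be read off term by term from the Ingleton expression. The
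averaging and the two lists are not needed, and of the auxiliary claims only a
subadditivity remains. The recurrences are added without weights; the binomial
coefficients in the book inequalities count the vertices of a tree.

Several ingredients have close antecedents. Lemma \ref{lemma:main} sharpens the
inequality of Makarychev {\em et al} \cite{MMRV}, and the function $u$ in its
proof is normalized as in the Ahlswede--K\"orner reduction used there.
Adjoining an auxiliary variable to the arguments of an Ingleton expression is
the idea behind the induction of Mat\'u\v s \cite{matus-infinite}, see also
\cite[Claim 42]{exploring}. Estimates similar to Lemma \ref{lemma:main}, and
telescoping along a chain of copies, appear in \cite{stability}, which builds
on \cite{matveev-rom}. Those estimates are stated in \cite{stability}, without
derivation, as Shannon inequalities that can be checked by computer. Our proof
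does not rely on any of these results.

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:book}
defines book extensions and book inequalities. The whole proof is in Section
\ref{sec:proof}. Section \ref{sec:six} applies it to prove the inequalities left
open in \cite{stability}. We do not address the conjecture of \cite{book} that
the book inequalities are also sufficient for the existence of the extension.

\section{Definitions and notation}\label{sec:notation}

A {\em polymatroid} is a non-decreasing, submodular real function $h$ on the
subsets of a finite set, with $h(\emptyset)=0$. Unions are written by
juxtaposition, and elements are identified with singletons. Put
\begin{align*}
   h(I\|K)  &\eqdef h(IK)-h(K),\\
   (I,J\|K) &\eqdef h(I\|K)-h(I\|JK),
\end{align*}
where an empty $K$ is left out. The value $h(I\|K)$ is non-increasing in $K$.
Hence $(I,J\|K)$, which is symmetric in $I$ and $J$, is non-negative, and is
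non-decreasing in both $I$ and $J$.

The {\em Ingleton expression} \cite{ingleton} of four elements, evaluated at an
arbitrary set function $f$, is
\begin{align}\label{eq:ingleton}
 [abcd]\cdot f \eqdef{}& f(ab)+f(ac)+f(ad)+f(bc)+f(bd)\nonumber\\
   &-f(a)-f(b)-f(cd)-f(abc)-f(abd).
\end{align}
We write $[abcd]$ for its value at $h$, and $[abcd\|Z]$ for its value at the
function $I\mapsto h(I\|Z)$. Expanding the right hand sides shows that
\begin{align}
 [abcd\|Z]={}&-(a,b\|Z)+(a,b\|Zc)+(a,b\|Zd)\nonumber\\
             &+(c,d\|Z),\label{eq:form1}\\
 [bdac\|Z]={}&-(a,b\|Z)+(a,b\|Zd)\nonumber\\
             &+(b,d\|Zc)+(a,c\|Z).\label{eq:form2}
\end{align}
The elements $a$ and $b$ are fixed throughout. For a subset $Z$ let
\begin{align*}
  \Delta(Z)&\eqdef (a,Z\|b)+(b,Z\|a)\\
           &= h(Z\|a)+h(Z\|b)-2h(Z\|ab),
\end{align*}
and abbreviate $\C=\Delta(c)$ and $\D=\Delta(d)$.

\section{Book extension and book inequalities}\label{sec:book}

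Let $g$ be a polymatroid on the four-element set $abcd$, and let $n\ge2$. Both
definitions of this section are from \cite{book}.

\begin{definition}[Book extension]\label{def:book}
An {\em $n$-page book extension of $g$ over $ab$} is a polymatroid $h$ on the
disjoint union of the {\em spine} $ab$ and the {\em pages} $P_i=c_id_i$,
$1\le i\le n$, with the following properties:

\textup{(i)} $(X,Y\|ab)=0$ whenever $X$ and $Y$ are unions of pages and have no
page in common;

\textup{(ii)} for each $i$, the restriction of $h$ to $abc_id_i$ becomes $g$
when $c_i$, $d_i$ are renamed $c$, $d$.
\end{definition}

The entropy function of four random variables has such an extension for every
$n$: given the value of $ab$, draw the pages independently from the conditional
distribution of $cd$.

Let $t_n$ be the set of pairs $\langle k,\ell\rangle$ of non-negative integers
with $k+\ell\le n-2$. A set $s\subseteq t_n$ is {\em downward closed} if,
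together with any pair, it contains all pairs of $t_n$ which are coordinatewise
below it. Put
$$
  \langle x_s,y_s,z_s\rangle\eqdef
  \sum_{\langle k,\ell\rangle\in s}\binom{k+\ell}{k}\langle 1,k+1,\ell\rangle .
$$

\begin{definition}[Book inequalities]\label{def:ineq}
The {\em $n$-page book inequalities} are
\begin{equation}\label{eq:book1}
   x_s[abcd]+(a,b\|c)+y_s\C+z_s\D\ge0
\end{equation}
for the downward closed sets $s\subseteq t_n$, and
\begin{equation}\label{eq:book2}
   \ell\,[bdac]+(a,b\|d)+\frac{\ell(\ell+1)}2\,\D\ge0
\end{equation}
for $1\le\ell\le n-1$.
\end{definition}

\section{Necessity of book inequalities}\label{sec:proof}

\begin{theorem}[Csirmaz \cite{book}]\label{thm:book}
If a polymatroid $g$ on $abcd$ has an $n$-page book extension over $ab$, then
the $n$-page book inequalities hold for $g$, and so do the inequalities obtained
from them by the swaps $a\leftrightarrow b$ and $c\leftrightarrow d$.
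\end{theorem}

Let $h$ be any such extension. A {\em word} of length $m\le n$ is a set
$Z=z_1\dots z_m$ with $z_i\in P_i$. We read it as a string of letters $c$ and
$d$. If $m<n$, then the {\em children} of $Z$ are the words $Zc_{m+1}$ and
$Zd_{m+1}$, and, as $Z\subseteq P_1\dots P_m$, property (i) gives
\begin{equation}\label{eq:indep}
   (Z,P_{m+1}\|ab)=0 .
\end{equation}

\begin{claim}\label{claim:sub}
If the word $Z$ has $k$ letters $c$ and $\ell$ letters $d$, then
$\Delta(Z)\le k\C+\ell\D$.
\end{claim}
\begin{proof}
For every set $K$,
$$
  h(Z\|K)=\sum\nolimits_i h(z_i\|z_1\dots z_{i-1}K)
     \le\sum\nolimits_i h(z_i\|K),
$$
and by (\ref{eq:indep}) equality holds for $K=ab$. Thus
$\Delta(Z)\le\sum_i\Delta(z_i)$, which is $k\C+\ell\D$ by (ii).
\end{proof}

The main step concerns arbitrary polymatroids.

\begin{lemma}\label{lemma:main}
Let $a,b,c,d$ be elements and $Z$ a subset of the ground set of a polymatroid
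$h$. If $(Z,cd\|ab)=0$, then
\begin{align*}
   [abcd\|Z]&\le[abcd]+\Delta(Z),\\
   [bdac\|Z]&\le[bdac]+\Delta(Z).
\end{align*}
\end{lemma}

We derive the theorem first, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{thm:book}]
The hypothesis is invariant under the two swaps, so it suffices to prove
(\ref{eq:book1}) and (\ref{eq:book2}). Let $Z$ be a word of length $m<n$, and
write $Zc$, $Zd$ for its children. By (\ref{eq:indep}) the lemma applies to
$a,b,c_{m+1},d_{m+1}$, and by (ii) the unconditional Ingleton expressions of
these elements are those of $g$. Dropping the non-negative second lines of
(\ref{eq:form1}) and (\ref{eq:form2}), we get
\begin{align}
 [abcd]+\Delta(Z)&\ge(a,b\|Zc)+(a,b\|Zd)-(a,b\|Z),\label{eq:step1}\\
 [bdac]+\Delta(Z)&\ge(a,b\|Zd)-(a,b\|Z).\label{eq:step2}
\end{align}

Add (\ref{eq:step2}) for the words $d_1\dots d_j$, $1\le j\le\ell$. The right
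hand sides telescope, and their sum is at least $-(a,b\|d)$. Since
$\Delta(d_1\dots d_j)\le j\D$, this proves (\ref{eq:book2}).

Inequality (\ref{eq:book1}) is trivial if $s$ is empty. Otherwise let $T$
consist of the words which start with $c_1$ and continue with $k$ letters $c$
and $\ell$ letters $d$ in any order, for some $\langle k,\ell\rangle\in s$.
These words are shorter than $n$. As $s$ is downward closed, $T$ is a tree with
root $c_1$: every other word of $T$ is the child of exactly one word of $T$.
Add (\ref{eq:step1}) for all $Z\in T$. The terms $(a,b\|Z)$ of the non-root
words of $T$ cancel, leaving
\begin{equation}\label{eq:tree}
  (a,b\|c)+\sum_{Z\in T}\big([abcd]+\Delta(Z)\big)
     \ge\sum_{Z\in\partial T}(a,b\|Z),
\end{equation}
where $\partial T$ is the set of children of words of $T$ which are not in $T$.
The right hand side is non-negative. A pair $\langle k,\ell\rangle\in s$
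contributes $\binom{k+\ell}k$ words to $T$, each with
$\Delta(Z)\le(k+1)\C+\ell\D$. This proves (\ref{eq:book1}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:main}]
For $I\subseteq abcd$ put
$$
    u(I)=h(Z\|I)-h(Z\|ab).
$$
This function is non-increasing, $u(ab)=0$, and $u(a)+u(b)=\Delta(Z)$. The
assumption says that $u(abcd)=0$, hence $u\ge0$.

The function $h(I\|Z)-h(I)=h(Z\|I)-h(Z)$ differs from $u(I)$ by a constant, and
the coefficients in (\ref{eq:ingleton}) add up to zero. Thus conditioning on $Z$
changes the two Ingleton expressions by $[abcd]\cdot u$ and $[bdac]\cdot u$,
respectively. Omitting $u(ab)$ and the last three terms of (\ref{eq:ingleton}),
\begin{align*}
 [abcd]\cdot u\le{}&u(ac)+u(bc)\\
      &+\big(u(ad)-u(a)\big)+\big(u(bd)-u(b)\big),\\
 [bdac]\cdot u\le{}&u(ad)+u(bc)\\
      &+\big(u(cd)-u(d)\big)+\big(u(bd)-u(b)\big).
\end{align*}
As $u$ is non-increasing, both right hand sides are at most $u(a)+u(b)$.
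\end{proof}

\section{Inequalities on six variables}\label{sec:six}

The proof above discarded the right hand side of (\ref{eq:tree}). Keeping it
gives the following inequalities. In different notation they were checked
numerically for $r\le9$ in the concluding section of \cite{stability}, where the
general case was posed as an open problem.

\begin{proposition}
For every integer $r\ge1$, the entropy function of any six finite random
variables $a,b,c,d,e,f$ satisfies
\begin{align*}
 &(2^r-1)\big([abcd]+[abef]\big)+(a,b\|c)\\
 &~~~~+(r+1)(2^r-1)\,\C+\big((r-1)2^r+1\big)\D\ge0 .
\end{align*}
\end{proposition}
\begin{proof}
Given $ab$, draw $r+1$ copies of $cd$ independently of each other and of $ef$.
Apply (\ref{eq:tree}) with $s=t_{r+1}$. Among the words starting with $c_1$, the
tree $T$ contains the $2^r-1$ words of length at most $r$, and $\partial T$
contains the $2^r$ words of length $r+1$. For every word $Z$, identity
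(\ref{eq:form1}) and Lemma \ref{lemma:main}, applied to $a,b,e,f$, give
$$
   (a,b\|Z)\ge-[abef\|Z]\ge-[abef]-\Delta(Z).
$$
Use $(a,b\|Z)\ge0$ for $Z=c_1\dots c_{r+1}$, and the displayed bound for the
other words of $\partial T$. Then
$$
  (2^r-1)\big([abcd]+[abef]\big)+(a,b\|c)+\sum\nolimits_Z\Delta(Z)\ge0,
$$
where $Z$ runs over $T\cup\partial T$ without $c_1\dots c_{r+1}$. The words of
$T\cup\partial T$ contain $\sum_{j=0}^r j2^{j-1}=(r-1)2^r+1$ letters $d$ and
$\sum_{j=0}^r(2^j+j2^{j-1})=(r+1)2^r$ letters $c$ in total. The omitted word
accounts for $r+1$ letters $c$, so Claim \ref{claim:sub} completes the proof.
\end{proof}

\end{document}
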